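\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Global chaos suppression for the complex Ginzburg-Landau equation]
{Global chaos suppression for the complex Ginzburg-Landau equation via boundary feedback with the minimal number of Fourier modes}
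\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex Ginzburg-Landau (CGL) equation on a finite interval, with nonlinearity $|u|^pu$ and a Neumann control at one endpoint. Mantzavinos, \"Ozsar{\i} and Y{\i}lmaz stabilized its zero state, for small initial data and $p<4$, by a feedback that reads finitely many Fourier modes. We remove the smallness assumption. First, we show that every initial state can be steered exactly to zero, with a control time and a control bound independent of that state. The proof follows reflected solutions of the equation on a slowly shrinking interval and needs no Lyapunov functional. Next, we show that under a fixed probing input the first Fourier mode determines the whole state. These two facts yield a switched feedback that reads $N$ modes, is static and linear for small data, and stabilizes globally at any rate up to the linear decay rate of mode $N+1$. No feedback based on the same modes achieves a higher rate. The results hold for all dispersion coefficients and any number of unstable modes when $p\le4$, and under an explicit condition on the linear dispersion when $p>4$.
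\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper concerns the following boundary control problem for the complex Ginzburg-Landau (CGL) equation:
\begin{equation}\label{cgl}
\begin{aligned}
&u_t-(\nu+i\alpha)u_{xx}-\gamma u+(\kappa+i\beta)|u|^pu=0,\quad x\in(0,L),\ t>0,\\
&u(x,0)=u_0(x),\\
&u(0,t)=0,\quad u_x(L,t)=b(t).
\end{aligned}
\end{equation}
Here $\nu,\kappa,p>0$, $\alpha,\beta\in\mathbb R$ and $\gamma\ge0$. The control $b$ is complex-valued, and $u_0$ belongs to
\[
V:=\{\phi\in H^1(0,L):\phi(0)=0\}.
\]
The Dirichlet-Neumann eigenfunctions and eigenvalues of $-\partial_x^2$ are
\[
e_j(x)=\sqrt{\tfrac2L}\,\sin\big(\sqrt{\lambda_j}\,x\big),\qquad \lambda_j=\frac{(2j-1)^2\pi^2}{4L^2},\qquad j\ge1.
\]
We write $\hat u_j=\int_0^Lue_j\,dx$ and $\bu=(\hat u_1,\dots,\hat u_N)^\top\in\mathbb C^N$. Our goal is to make \emph{every} solution of \eqref{cgl} decay at a prescribed exponential rate, by a feedback that reads only $\bu$, with $N$ as small as possible.

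The CGL equation describes the amplitude of oscillations in an extended system near the onset of instability. When $\alpha\beta<-\nu\kappa$ and many modes are unstable, its solutions can be chaotic \cite{AK}. The chaotic states are not small, so a controller meant to suppress them has to work far from zero.

Boundary stabilizers for the linearized equation were designed by backstepping in \cite{ASK}. Mantzavinos, \"Ozsar{\i} and Y{\i}lmaz \cite{MOY} constructed a backstepping law of the form $b=K\bu$. For $0<p<4$ and small $H^1$ data, they proved that it stabilizes \eqref{cgl} at any prescribed rate if $N$ is large, and at some positive rate if $N$ is the number of unstable modes \cite[Theorem 1.4]{MOY}. The null controllability theorems of Rosier and Zhang \cite{RZ}, Carre\~no, Mercado and Morales \cite{CMM}, and most recently Xiao and Zhang \cite{XZ26} are also local. Large data have been treated with controls distributed over the domain, either additive \cite{KO} or bilinear \cite{ZZ}.

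More is known for real scalar equations. Karafyllis and Krstic \cite{KK} obtained global boundary stabilization for superlinear reaction terms, under a condition that allows at most one unstable mode. Xiao and Zhang \cite{XZ25} proved local rapid boundary stabilization and used dissipativity to deduce global statements for Burgers and Allen-Cahn equations. Coron and Tr\'elat \cite{CT} connected steady states of a semilinear heat equation by quasi-static deformation. Liu, Xiang and Zhang \cite{LXZ} combined that method with the dynamics of the uncontrolled Allen-Cahn equation to handle large data and any number of unstable modes. Such an argument needs uncontrolled solutions to approach steady states, which fails for the CGL equation. To our knowledge, neither global null controllability nor global stabilization from the boundary has been proved for \eqref{cgl} with general coefficients.
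\\[2mm]
\textbf{Main results.}
Throughout the paper we assume that
\begin{equation}\label{H}
0<p\le4,\qquad\text{or}\qquad p>4\ \text{ and }\ (p-4)|\alpha|<2\nu\sqrt{2p-4}.
\end{equation}
This condition is used only to bound solutions. It places no restriction on the cubic and quintic equations. Set
\[
\dd:=\nu+i\alpha,\qquad \omega_N:=\nu\lambda_{N+1}-\gamma .
\]
We call a row vector $K\in\mathbb C^{1\times N}$ an \emph{$\eta$-gain} if all eigenvalues of
\[
\mathbf A_K:=\operatorname{diag}(\gamma-\dd\lambda_j)_{j\le N}+\dd\,\big(e_1(L),\dots,e_N(L)\big)^\top K
\]
have real part less than $-\eta$. Such gains exist for all $N$ and $\eta$; see \eqref{gain}. Our controller adds one ingredient to the linear law $b=K\bu$.

\begin{definition}[Switched feedback]\label{def}
A \emph{reset} is a control program of fixed duration with three stages. It first applies $b=0$ for one unit of time. It then applies a fixed bounded input for one unit of time, and records $\hat u_1$ at finitely many prescribed instants. Finally, it applies one of finitely many stored bounded controls, selected by the recorded values.

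Given $K$, a threshold $\rho>0$ and a reset, the \emph{switched feedback} applies $b=K\bu$ while $|\bu|<\rho$. When $|\bu|\ge\rho$, it runs the reset to its end and then starts over.
\end{definition}

\begin{theorem}[Global stabilization]\label{stab-t}
Let $N\ge1$ and $0<\eta\le\omega_N$, and let $K$ be any $\eta$-gain. There exist a threshold $\rho$, a reset and a constant $C$ with the following properties. For every $u_0\in V$, problem \eqref{cgl} with the switched feedback has a unique solution $u\in C([0,\infty);V)$. The reset is run at most once, $|b(t)|\le Ce^{-\eta t}$, and
\begin{align}
\no{u(t)}_{L^2}&\le Ce^{-\eta t}\no{u_0}_{L^2},&&t\ge0,\label{dec1}\\
\no{u(t)}_{H^1}&\le Ce^{-\eta t}\min\{1,\no{u_0}_{L^2}\},&&t\ge1.\label{dec2}
\end{align}
For each $r>0$ there is also a constant $C_r$ such that
\begin{equation}\label{dec3}
\no{u(t)}_{H^1}\le C_re^{-\eta t}\no{u_0}_{H^1},\qquad t\ge0,\quad \no{u_0}_{H^1}\le r.
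\end{equation}
If $\no{u_0}_{L^2}$ is sufficiently small, the reset is never run and $b=K\bu$ for all time.
\end{theorem}

The range of rates is optimal. By an \emph{$N$-mode feedback} we mean any rule that determines $b(t)$ from $t$ and $\bu|_{[0,t]}$, and gives $b(t)=0$ when $\bu|_{[0,t]}\equiv0$. It may be nonlinear or discontinuous, and it may have memory.

\begin{theorem}[Minimal Fourier mode count]\label{count-t}
Let $N\ge1$ and $\eta>0$. An $N$-mode feedback whose closed-loop solutions satisfy \eqref{dec1} for all $u_0\in V$ exists if and only if $\eta\le\omega_N$, that is,
\[
N\ge\frac L\pi\sqrt{\frac{\gamma+\eta}{\nu}}-\frac12 .
\]
The condition remains necessary if \eqref{dec1} or \eqref{dec3} is required only for small data. In particular, if $\lambda_M\le\gamma/\nu<\lambda_{M+1}$, then the $M$ unstable modes are necessary and sufficient for global exponential stabilization.
\end{theorem}

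The main step is an open-loop result.

\begin{theorem}[Global null controllability]\label{null-t}
There exist $T_0,B_0>0$, depending only on the parameters in \eqref{cgl}, such that for every $u_0\in V$ some control with $\no b_{L^\infty(0,T_0)}\le B_0$ gives $u(T_0)=0$.
\end{theorem}

\begin{remark}[Comparison with \cite{MOY}]
For an admissible pair $(\mu,N)$, the backstepping transformation of \cite{MOY} conjugates $\mathbf A_K$ to $\operatorname{diag}(\gamma-\mu-\dd\lambda_j)_{j\le N}$. The rates in the two parts of \cite[Theorem 1.4]{MOY} lie below
\[
\eta_1=\nu\lambda_1-\gamma+\frac{2N\mu}{2N+1},\qquad
\eta_2=\nu\lambda_1-\gamma+\frac\mu2\Big(1-\frac1{(2N+1)^2}\Big),
\]
and the hypotheses there include $\mu<2(2N+1)\nu\lambda_1$ and $\mu<2\nu\lambda_{N+1}$, respectively. In each case $\eta_i<\omega_N$ and $K$ is an $\eta_i$-gain. So Theorem \ref{stab-t} applies to that very controller. It leaves the controller unchanged for small data and makes both parts global without using another mode. In the rapid stabilization part, $\eta_1<(4N+1)\nu\lambda_1-\gamma$, whereas $\omega_N=(2N+1)^2\nu\lambda_1-\gamma$. The number of modes used for a rate $\eta$ thus drops from order $\eta$ to order $\sqrt\eta$.
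\end{remark}

\begin{remark}[Limitations]
For large data our feedback is nonlinear and has memory. We do not know whether a static law $b=F(\bu)$ can always achieve global stabilization. The time $T_0$, the stored controls and the constant $C$ come from compactness arguments and are not explicit.
\end{remark}

\noindent\textbf{Structure.}
Section \ref{open-s} gives bounds for the open-loop problem that do not depend on the initial datum. Theorem \ref{null-t} is proved in Section \ref{null-s}, and Theorems \ref{stab-t} and \ref{count-t} in Section \ref{stab-s}. Two tools of a known type, unique continuation and local null controllability, are proved in the form we need in Appendices \ref{uc-s} and \ref{loc-s}.

\section{Global solutions of the open-loop problem}\label{open-s}

\subsection{Linear estimates and local solutions}
Put $f(u)=|u|^pu$ and $g(u)=\gamma u-(\kappa+i\beta)f(u)$, so that the equation reads $u_t=\dd u_{xx}+g(u)$. Both functions are odd and of class $C^1$ on $\mathbb C\simeq\mathbb R^2$. Their real differentials are denoted by $f'$ and $g'$. Constants may always depend on the parameters in \eqref{cgl}.

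We write $\no\cdot$ for the norm of $L^2=L^2(0,L)$, and $V^s$ for the space with norm $\no\phi_{V^s}^2=\sum_j\lambda_j^s|\hat\phi_j|^2$. Then $V^1=V\subset C[0,L]$ with $\no\phi_V=\no{\phi'}$, and $V^2=\{\phi\in H^2:\phi(0)=\phi'(L)=0\}$. Let $S(t)e_j=e^{-\dd\lambda_jt}e_j$ and $\delta_L=\sum_je_j(L)e_j$. Summing the series gives, for $t>0$ and $s\ge r\ge0$,
\begin{equation}\label{smooth}
\no{S(t)\phi}_{V^s}\le Ct^{-\frac{s-r}2}\no\phi_{V^r},\qquad
\no{S(t)\delta_L}_{V^s}\le Ct^{-\frac{2s+1}4}e^{-\nu\lambda_1t/2}.
\end{equation}
Hence, for bounded $b$, the function
\[
(\cZ b)(t):=\dd\int_0^tS(t-s)\delta_L\,b(s)\,ds
\]
is continuous with values in $V$, and $\sup_t\no{\cZ b(t)}_V\le C\no b_{L^\infty}$. A \emph{solution} of \eqref{cgl} is a function $u\in C([0,T];V)$ such that
\[
u(t)=S(t)u_0+(\cZ b)(t)+\int_0^tS(t-s)g(u(s))\,ds.
\]
Equivalently, $u(0)=u_0$ and
\begin{equation}\label{modal}
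\hat u_j'=(\gamma-\dd\lambda_j)\hat u_j+\dd e_j(L)b-(\kappa+i\beta)\int_0^Lf(u)e_j\,dx,\qquad j\ge1.
\end{equation}
The map $g:V\to L^2$ is Lipschitz on bounded sets. So \eqref{smooth} and the contraction principle give a unique local solution, both for a given bounded $b$ and for $b=K\bu$. It continues as long as it stays bounded in $V$. Since $u_t\in L^\infty(0,T;V^{-1})$, we have the energy identity
\begin{equation}\label{energy}
\frac12\frac d{dt}\no u^2+\nu\no u_V^2+\kappa\no u_{L^{p+2}}^{p+2}
=\gamma\no u^2+\re\big(\dd\,b\,\overline{u(L,t)}\big).
\end{equation}
We also use the standard fact that the solution of $w_t=\dd w_{xx}+F$ with homogeneous boundary conditions, $w(0)\in V$ and $F\in L^2(0,T;L^2)$ belongs to
\[
W_T:=H^1(0,T;L^2)\cap L^2(0,T;V^2)\subset C([0,T];V),
\]
with norm controlled by those of the data.

\begin{lemma}\label{lin-l}
Let $A(x,t)$ be a bounded measurable family of real-linear maps of $\mathbb C$. Let $y_0\in V$ and $\mathcal N:=\no h_{L^\infty(0,T)}+\no F_{L^\infty(0,T;L^2)}<\infty$. Then
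\begin{equation}\label{lin}
y_t=\dd y_{xx}+Ay+F,\qquad y(0,t)=0,\quad y_x(L,t)=h(t),\quad y(\cdot,0)=y_0
\end{equation}
has a unique solution $y\in C([0,T];V)$, and
\[
\no{y(t)}_V\le C\big(\no{y_0}_V+\mathcal N\big),\qquad
\no{y(t)}_{V^{5/4}}\le C\big(t^{-5/8}\no{y_0}+\mathcal N\big).
\]
The constant depends only on upper bounds for $T$ and $\no A_{L^\infty}$.
\end{lemma}

\begin{proof}
Duhamel's formula and Gronwall's inequality give a unique solution in $C([0,T];L^2)$, with $\no{y(t)}\le C(\no{y_0}+\mathcal N)$. Insert this bound for $Ay$ into Duhamel's formula and apply \eqref{smooth} with $s=1$ and $s=\frac54$. All the singularities in time are integrable.
\end{proof}

The lemma applies to the difference of two solutions $u,v$ of \eqref{cgl}, with $A=\int_0^1g'(v+\theta(u-v))\,d\theta$. This gives continuous dependence on the data. Taking $v=0$, it also applies to $u$ itself.

\subsection{Bounds independent of the initial datum}
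The next estimate adapts the $L^q$ method of Doering, Gibbon and Levermore \cite{DGL}. The parameter $\sigma$ will be needed in Section \ref{null-s}.

\begin{proposition}\label{bound-p}
Let $\sigma\ge1$, $w_0\in V$, and $z\in C([0,L]\times[0,T])$ with $|z|\le B$. Then
\begin{equation}\label{w-eq}
w_t=\sigma^2\dd w_{xx}+g(w+z),\qquad w(0,t)=w_x(L,t)=0,\quad w(\cdot,0)=w_0
\end{equation}
has a unique solution $w\in W_T$. If $\no{w_0}_V\le r$, then $\no{w(t)}_V\le C(B,r)$ on $[0,T]$. For every $w_0$, we have $\no{w(t)}_V\le C(B)$ when $\frac12\le t\le T$. The constants do not depend on $\sigma$ or $T$.
\end{proposition}

\begin{proof}
It suffices to prove the bounds for a local solution. There is an exponent $q\ge2$ with
\[
\tfrac p2<q<2p+2,\qquad (q-2)|\alpha|\le2\nu\sqrt{q-1}.
\]
For $p<4$ take $q=2$. For $p\ge4$, condition \eqref{H} says that the last inequality is strict at $q=\frac p2$, so a slightly larger $q$ works.

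Where $w\ne0$, write $\bar ww_x/|w|=\xi+i\zeta$ with $\xi,\zeta$ real. Integration by parts gives
\[
\re\Big(\dd\int_0^Lw_{xx}|w|^{q-2}\bar w\,dx\Big)
=-\int_0^L|w|^{q-2}\big[\nu(q-1)\xi^2-\alpha(q-2)\xi\zeta+\nu\zeta^2\big]dx\le0.
\]
Since $|f(w+z)-f(w)|\le C(1+|w|^p)$, we also have $\re(g(w+z)\bar w)\le C-\frac\kappa2|w|^{p+2}$. Therefore
\[
\frac d{dt}\no w_{L^q}^q\le C-c\no w_{L^q}^{q+p}.
\]
By comparison, a nonnegative function with $Y'\le C-cY^{1+a}$, $a>0$, satisfies
\begin{equation}\label{ode}
Y(t)\le\max\{Y(0),C'\}\quad\text{and}\quad Y(t)\le C'(1+t^{-1/a}),
\end{equation}
where $C'$ depends only on $C,c,a$. Thus $\no w_{L^q}\le C(B,r)$ for $t\ge0$, and $\no w_{L^q}\le C(B)$ for $t\ge\frac14$.

Now let $Y=\no{w_x}^2$. Testing the equation with $-w_{xx}$ gives
\[
Y'+\nu\no{w_{xx}}^2\le C\big(1+\no w_{L^{2p+2}}^{2p+2}\big).
\]
The Gagliardo-Nirenberg inequality on $V^2$ reads
\[
\no w_{L^{2p+2}}^{2p+2}\le C\no{w_{xx}}^{m}\no w_{L^q}^{2p+2-m},\qquad m=\frac{2(2p+2-q)}{2+3q},
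\]
and $m<2$ because $q>\frac p2$. Also $Y\le\no w\no{w_{xx}}$. Young's inequality now gives $Y'\le C-cY^2$, with constants depending only on $B$ and on a bound for $\no w_{L^q}$. Apply \eqref{ode} starting from time $0$ and from time $\frac14$.
\end{proof}

Take $\sigma=1$, $z=\cZ b$ and $u=w+z$. We find that solutions of \eqref{cgl} with $|b|\le B$ are global, and
\begin{equation}\label{univ}
\sup_{t\ge0}\no{u(t)}_V\le C(B,r)\ \text{ if }\no{u_0}_V\le r,\qquad
\sup_{t\ge1/2}\no{u(t)}_V\le C(B)\ \text{ for all }u_0\in V.
\end{equation}

\begin{remark}[Inhomogeneous Dirichlet data]
Suppose instead that $u(0,t)=a(t)$, with $a\in H^1_{\rm loc}[0,\infty)$, $b\in L^\infty_{\rm loc}[0,\infty)$, $u_0\in H^1$ and $u_0(0)=a(0)$. Apply Proposition \ref{bound-p} with $z=a(t)+\cZ b-\int_0^tS(t-s)a'(s)\,ds$ and $w_0=u_0-a(0)$. This gives a global $H^1$ solution under \eqref{H}, for either sign of $\beta$. It extends \cite[Theorem 1.2]{MOY}, which requires $p\le2$ for $\beta\ge0$ and $p<\frac45$ for $\beta<0$.
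\end{remark}

\section{Global null controllability}\label{null-s}

\noindent\textbf{Outline of the construction.}
An uncontrolled solution on a shorter interval $(0,L/\sigma)$ extends by reflection to a solution on $(0,L)$. The extension solves \eqref{cgl}, with its own Neumann trace as the control. For $\sigma=1$ this family contains all uncontrolled solutions. For large $\sigma$, the short interval has no unstable mode and all members of the family decay. We increase $\sigma$ in small steps, and use the control to correct the error made at each step. The slow deformation is in the spirit of \cite{CT}. Here, however, we deform a whole dynamical system instead of a steady state, and we need no information on its dynamics for intermediate values of $\sigma$.

\subsection{Reflected solutions}
Let $\Phi^\sigma_t$ be the solution map of \eqref{w-eq} with $z=0$. Apply Duhamel's formula on $[\frac12,1]$, together with \eqref{smooth} and Proposition \ref{bound-p}. This gives a number $R$ such that
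\begin{equation}\label{ball}
\Phi_1^\sigma(V)\subset\cB:=\{\phi:\no\phi_{V^{7/4}}\le R\}\qquad\text{for all }\sigma\ge1.
\end{equation}
The set $\cB$ is compact in $V$. The same formula on $[0,t]$ shows that $\Phi_t^\sigma\phi$ is bounded in $V^{7/4}$, uniformly for $\sigma\ge1$, $t$ in a bounded interval, and $\phi$ in a bounded subset of $V^{7/4}$.

For $\phi\in V$, let $\tilde\phi(y)=\sum_j\hat\phi_je_j(y)$, $y\in\mathbb R$. This is the $4L$-periodic extension of $\phi$ that is odd about $0$ and even about $L$. Its periodic $H^s$ norm is equivalent to $\no\phi_{V^s}$. Define a bounded operator on $V$ by
\[
(\cD_\sigma\phi)(x):=\tilde\phi(\sigma x),\qquad 0\le x\le L.
\]

\begin{lemma}\label{refl-l}
Let $\sigma\ge1$, $\phi\in V^{7/4}$ and $U(t)=\Phi^\sigma_t\phi$. Then $v(t)=\cD_\sigma U(t)$ solves \eqref{cgl} with the locally bounded control $b_v(t)=\sigma\tilde U_y(\sigma L,t)$.
\end{lemma}

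\begin{proof}
Since $U\in W_T$, the functions $\tilde U_t$ and $\tilde U_{yy}$ are locally square integrable. Since $g$ is odd, the extension of $g(U)$ is $g(\tilde U)$. Hence $\tilde U_t=\sigma^2\dd\tilde U_{yy}+g(\tilde U)$ on the whole line, and $v_t=\dd v_{xx}+g(v)$. Clearly $v(0,t)=0$ and $v_x(L,t)=b_v(t)$, so integration by parts gives \eqref{modal}. The embedding $H^{7/4}\subset C^{1,1/4}$ bounds $b_v$.
\end{proof}

Fix $\sigma_*>1$ with $\sigma_*^2\nu\lambda_1>\gamma$. The same embedding gives
\begin{equation}\label{dil}
\no{\cD_\sigma\phi-\cD_{\sigma'}\phi}_V\le C|\sigma-\sigma'|^{1/4},\qquad \phi\in\cB,\quad\sigma,\sigma'\in[1,\sigma_*].
\end{equation}
Let $\mathcal V$ be the family of solutions $v(t)=\cD_\sigma\Phi_t^\sigma\phi$, $0\le t\le1$, with $\sigma\in[1,\sigma_*]$ and $\phi\in\cB$. Their controls $b_v$ are uniformly bounded. The family is bounded in $C([0,1];V)\cap H^1(0,1;L^2)$, so it is relatively compact in $C([0,L]\times[0,1])$.

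\subsection{Tracking a reflected solution}
We need a contraction property along trajectories, of the kind used by Shirikyan \cite{Sh} for the Navier-Stokes equations. It matters here that the constants are uniform over $\mathcal V$.

\begin{lemma}\label{track-l}
There exist $\delta,B_1>0$ with the following property. If $v\in\mathcal V$ and $\no{u_0-v(0)}_V\le\delta$, then some control with $\no b_{L^\infty(0,1)}\le B_1$ gives
\[
\no{u(1)-v(1)}_V\le\tfrac12\no{u_0-v(0)}_V.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the closure of $\{g'(v):v\in\mathcal V\}$ in the supremum norm. It is compact. For $A\in\mathcal A$, write the solution of \eqref{lin} with $F=0$ as $y(1)=E_Ay_0+G_Ah$. By Lemma \ref{lin-l}, the real-linear operator $E_A:V\to V$ is compact and $G_A:L^\infty(0,1)\to V$ is bounded. The same lemma shows that both depend continuously on $A$ in operator norm.

\emph{Step 1: $\inf_h\no{E_Ay_0+G_Ah}_V=0$ for all $A$ and $y_0$.}
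We claim that the states $y(\frac12)$ reached from zero with $h\in C_c^\infty(0,\frac12)$ are dense in $L^2$. Let $\psi_*$ be orthogonal to all of them for the real inner product $\re\int y\bar\psi$. Solve
\[
-\psi_t=\bar\dd\psi_{xx}+A^\top\psi,\qquad\psi(0,t)=\psi_x(L,t)=0,\qquad\psi(\tfrac12)=\psi_*.
\]
Then $\psi\in C([0,\frac12];L^2)$, and $\psi\in W_T$ for each $T<\frac12$. Integration by parts gives
\[
0=\re\int_0^Ly(\tfrac12)\,\overline{\psi_*}\,dx=\re\int_0^{1/2}\dd\,h(t)\,\overline{\psi(L,t)}\,dt.
\]
Since $h$ is an arbitrary complex test function, $\psi(L,\cdot)=0$. Lemma \ref{uc-l} gives $\psi=0$, so $\psi_*=0$ and the claim follows. For given $y_0$, we can therefore make $\no{y(\frac12)}$ arbitrarily small. Taking $h=0$ afterwards, Lemma \ref{lin-l} gives $\no{y(1)}_V\le C\no{y(\frac12)}$.

\emph{Step 2: a uniform linear estimate.}
Fix $A$. The image of the unit ball under $E_A$ is totally bounded. By Step 1, there are finitely many controls $h_i$ such that
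\[
\min_i\no{E_Ay_0+G_Ah_i}_V\le\tfrac18\qquad\text{whenever }\no{y_0}_V\le1.
\]
The same controls give the bound $\frac14$ on a neighborhood of $A$. Cover $\mathcal A$ by finitely many such neighborhoods and use homogeneity. We obtain $C_1$ such that, for all $A\in\mathcal A$ and $y_0\in V$, some $h$ satisfies
\begin{equation}\label{squeeze}
\no h_{L^\infty}\le C_1\no{y_0}_V,\qquad\no{E_Ay_0+G_Ah}_V\le\tfrac14\no{y_0}_V.
\end{equation}

\emph{Step 3: the nonlinear equation.}
Let $y_0=u_0-v(0)$ with $\no{y_0}_V\le1$, and let $A=g'(v)$. Choose $h$ by \eqref{squeeze}, let $y$ be the corresponding linear solution, and set $b=b_v+h$. This control is uniformly bounded. By \eqref{univ} and Lemma \ref{lin-l}, $u$ is uniformly bounded and $\sup_{t\le1}\no{u-v}_V\le C\no{y_0}_V$. The remainder $u-v-y$ solves \eqref{lin} with zero initial and boundary data and with
\[
F=g(u)-g(v)-g'(v)(u-v).
\]
Since $g'$ is uniformly continuous on bounded sets, $\no F_{L^\infty}=o(\no{y_0}_V)$, uniformly in $v$. For small $\delta$, the remainder at time $1$ therefore has norm at most $\frac14\no{y_0}_V$.
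\end{proof}

\subsection{Shrinking the interval (Proof of Theorem \ref{null-t})}
By \eqref{dil}, there are numbers $1=\sigma_0\le\sigma_1\le\cdots$ and an index $n_0$ such that $\sigma_n=\sigma_*$ for $n\ge n_0$ and
\[
\no{\cD_{\sigma_{n+1}}\phi-\cD_{\sigma_n}\phi}_V\le\tfrac\delta2,\qquad\phi\in\cB,\quad n\ge0.
\]
Take $b=0$ on $[0,1]$. Set $\phi_0=u(1)$ and $\phi_{n+1}=\Phi_1^{\sigma_n}\phi_n$. All $\phi_n$ lie in $\cB$ by \eqref{ball}. We construct the control inductively so that
\[
\eps_n:=\no{u(n+1)-\cD_{\sigma_n}\phi_n}_V\le\delta .
\]
Since $\cD_1$ is the identity, $\eps_0=0$. If $\eps_n\le\delta$, apply Lemma \ref{track-l} on $[n+1,n+2]$ with $v(t)=\cD_{\sigma_n}\Phi_t^{\sigma_n}\phi_n$. It gives
\[
\no{u(n+2)-\cD_{\sigma_n}\phi_{n+1}}_V\le\tfrac12\eps_n,
\]
and hence $\eps_{n+1}\le\frac12\eps_n+\frac12\delta\le\delta$. For $n\ge n_0$ the parameter no longer changes, so $\eps_{n+1}\le\frac12\eps_n$.

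For $n\ge n_0$, the energy identity for \eqref{w-eq} gives
\[
\no{\phi_n}\le Ce^{-(\sigma_*^2\nu\lambda_1-\gamma)(n-n_0)}.
\]
By interpolation, $\no{\phi_n}_V\le\no{\phi_n}^{3/7}R^{4/7}$. Thus $\no{u(n+1)}_V\le\eps_n+C\no{\phi_n}_V\to0$, uniformly in $u_0$, while $|b|\le B_1$. At a time independent of $u_0$, the state is small enough for Lemma \ref{loc-l}, which brings it to zero in one more unit of time. \qed

\section{Chaos suppression}\label{stab-s}

\noindent\textbf{Outline of the controller design.}
The control in Theorem \ref{null-t} depends on the whole state, while the feedback sees only $N$ modes. In Section \ref{obs-s} we show that the nonlinearity passes the missing information to the first mode. Section \ref{reset-s} turns this into a reset. Section \ref{gain-s} treats the linear law near zero. In Section \ref{glob-s} we show that a solution that never reaches the threshold must enter the region where the linear law works. The general plan of identifying the state and then steering it goes back to Sontag \cite{So}. Switching between a local and a global controller is also a familiar device \cite{Pr}.

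\subsection{Recovery of the state from the first Fourier mode}\label{obs-s}
Choose distinct times $t_k\in(0,1)$, $k\ge1$, such that both $\{t_{2k}\}$ and $\{t_{2k-1}\}$ are dense in $(0,1)$. Define the probing input
\[
b_\#=\sum_{k\ge1}c_k\mathbf 1_{(t_k,1]},\qquad
\dd c_k=\begin{cases}2^{-k},&k\text{ even},\\ i\,2^{-k},&k\text{ odd}.\end{cases}
\]

\begin{proposition}\label{obs-p}
Let $u,v$ solve \eqref{cgl} on $[0,1]$ with the control $b_\#$ and arbitrary initial data in $V$. If $\hat u_1=\hat v_1$ on $[0,1]$, then $u=v$.
\end{proposition}

\begin{proof}
\emph{Step 1: the response to one jump.}
Let $Z(t)=\dd\int_0^tS(s)\delta_L\,ds$ for $t>0$ and $Z(t)=0$ for $t\le0$. Then $\cZ b_\#=\sum_kc_kZ(\cdot-t_k)$, and $Z$ is differentiable in $V$ at every $t\ne0$. The method of images gives
\[
(S(s)\delta_L)(x)=\frac1{\sqrt{\pi\dd s}}\sum_{m\in\mathbb Z}(-1)^m\exp\Big(-\frac{(x-(2m+1)L)^2}{4\dd s}\Big).
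\]
Since $\re(1/\dd)>0$, the terms with $m\neq0$ have an exponentially small sum on $[0,L]$ as $s\downarrow0$. The term $m=0$ is bounded in $L^1(0,L)$, concentrates at $L$, and has integral tending to $1$. It follows that:
\begin{itemize}
\item[(a)] $Z:[-1,1]\to L^1(0,L)$ is Lipschitz, and as $h\downarrow0$, $Z(h)/h$ converges weakly as a measure on $[0,L]$ to $\dd$ times the unit mass at $L$;
\item[(b)] $Z(L,\cdot)\in C^{1/2}[-1,1]$, and $Z(L,h)/\sqrt h\to2\sqrt{\dd/\pi}$ as $h\downarrow0$.
\end{itemize}
By \eqref{smooth}, also $Z\in C^{3/4}([-1,1];L^2)$.

\emph{Step 2: the regular part.}
The function $w=u-\cZ b_\#$ lies in $W_1\subset C^{1/2}([0,1];L^2)$. So $g(u)$ is H\"older continuous in time with values in $L^2$. For an analytic semigroup, a mild solution with H\"older continuous forcing is classical for $t>0$ \cite[Corollary 4.3.3]{Pa}. Hence $w\in C^1((0,1);L^2)\cap C((0,1);V^2)$. The inequality $\no\phi_{L^\infty}\le C\no\phi^{3/4}\no\phi_{V^2}^{1/4}$ then shows that $w(L,\cdot)$ is locally $C^{3/4}$.

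Fix $k$ and write
\[
u(t)=r(t)+c_kZ(t-t_k),\qquad r(t)=w(t)+\sum_{l\ne k}c_lZ(t-t_l).
\]
Each term of the last sum is differentiable in $V$ at $t_k$, and $\sum|c_l|<\infty$. By (a), (b) and dominated convergence, $r$ is differentiable in $L^1$ at $t_k$, and $r(L,t_k+h)-r(L,t_k)=o(|h|^{1/2})$. In particular,
\begin{equation}\label{cusp}
\lim_{h\downarrow0}\frac{u(L,t_k+h)-u(L,t_k)}{\sqrt h}=2c_k\sqrt{\dd/\pi}\ne0.
\end{equation}

\emph{Step 3: the jump seen by the first mode.}
Let $F_u(t)=\int_0^Lf(u)e_1\,dx$. Then
\[
\frac{F_u(t_k+h)-F_u(t_k)}h=\int_0^Le_1\,A_h\Big[\frac{r(t_k+h)-r(t_k)}h+c_k\frac{Z(h)}h\Big]dx,
\]
where $A_h=\int_0^1f'\big((1-\theta)u(t_k)+\theta u(t_k+h)\big)d\theta$. As $h\to0$, $A_h\to f'(u(t_k))$ uniformly on $[0,L]$, and the bracket stays bounded in $L^1$. For $h<0$ we have $Z(h)=0$. By (a), both one-sided derivatives of $F_u$ exist at $t_k$, and
\begin{equation}\label{jump}
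\partial_t^+F_u(t_k)-\partial_t^-F_u(t_k)=e_1(L)\,f'(u(L,t_k))[\dd c_k].
\end{equation}
Formulas \eqref{cusp} and \eqref{jump} hold for $v$ as well.

\emph{Step 4: conclusion.}
If $\hat u_1=\hat v_1$, then \eqref{modal} gives $F_u=F_v$. By \eqref{jump}, the real-linear maps $f'(u(L,t))$ and $f'(v(L,t))$ agree on the vector $1$ for a dense set of times, and likewise on the vector $i$. By continuity they are equal for all $t$. Now $f'(0)=0$, and for $a\ne0$,
\[
f'(a)[\zeta]=\big(1+\tfrac p2\big)|a|^p\zeta+\tfrac p2|a|^{p-2}a^2\bar\zeta .
\]
Thus $f'(a)$ determines $a^2$, and $u(L,t)^2=v(L,t)^2$ for all $t$. Take the increment of this identity from $t_k$ to $t_k+h$, divide by $\sqrt h$, and use \eqref{cusp}. We get $u(L,t_k)=v(L,t_k)$ for every $k$, so $u(L,\cdot)=v(L,\cdot)$.

The difference $y=u-v\in W_1$ now satisfies $y(L,t)=y_x(L,t)=0$ and $|y_t-\dd y_{xx}|\le C|y|$. Lemma \ref{uc-l} gives $y=0$ for $0<t<1$, and by continuity on $[0,1]$.
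\end{proof}

\subsection{Construction of the reset}\label{reset-s}

\begin{proposition}\label{reset-p}
For every $\eps>0$ there is a reset of duration $T_0+2$ that ends with $\no u_V<\eps$, whatever the state in $V$ at its start.
\end{proposition}

\begin{proof}
After the first stage the state is some $\phi\in\cB$, by \eqref{ball}. In the second stage we apply $b_\#$. Let $O_\phi(s)$, $0\le s\le1$, be the first Fourier coefficient during this stage. For each $s$, it depends continuously on $\phi\in V$.

For each $\phi\in\cB$, Theorem \ref{null-t} provides a third-stage control that ends at zero. By continuous dependence, the same control ends with $\no u_V<\eps$ on a neighborhood of $\phi$. Cover $\cB$ by finitely many such open sets $\mathcal U_1,\dots,\mathcal U_J$, and store the corresponding controls. Choose $\ell>0$ so that every subset of $\cB$ of diameter at most $\ell$ lies in one $\mathcal U_i$.

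The set of pairs $(\phi,\psi)\in\cB^2$ with $\no{\phi-\psi}_V\ge\ell$ is compact. By Proposition \ref{obs-p}, it is covered by the open sets $\{O_\phi(s)\ne O_\psi(s)\}$, $s\in[0,1]$. So there are times $s_1,\dots,s_m$ and $\theta>0$ such that
\[
\max_{k\le m}|O_\phi(s_k)-O_\psi(s_k)|\ge\theta\qquad\text{for all such pairs.}
\]
Partition $\mathbb C^m$ into cubes of diameter less than $\theta$. The states $\phi\in\cB$ whose record $(O_\phi(s_k))_{k\le m}$ falls in a given cube form a set of diameter at most $\ell$. This set lies in some $\mathcal U_i$, and we assign the $i$th stored control to the cube.
\end{proof}

\subsection{The linear law near zero}\label{gain-s}
Gains are obtained by classical pole placement, as in \cite{Tr}. Put $a_j=\gamma-\dd\lambda_j$. Given $\zeta_1,\dots,\zeta_N\in\mathbb C$, set
\begin{equation}\label{gain}
K_j=-\frac{\prod_{m=1}^N(a_j-\zeta_m)}{\dd\,e_j(L)\prod_{m\ne j}(a_j-a_m)}.
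\end{equation}
The monic polynomials $\det(z-\mathbf A_K)$ and $\prod_m(z-\zeta_m)$ agree at the $N$ distinct points $a_j$, so they are equal. Thus $K$ is an $\eta$-gain if $\re\zeta_m<-\eta$ for all $m$.

\begin{lemma}\label{local-l}
Let $0<\eta\le\omega_N$ and let $K$ be an $\eta$-gain. There are $r_0,C_0>0$ such that, if $\no{u_0}_V\le r_0$, the solution with $b=K\bu$ is global and $\no{u(t)}_V\le C_0e^{-\eta t}\no{u_0}_V$.
\end{lemma}

\begin{proof}
Choose $\eta'\in(\eta,(1+p)\eta)$ with $|e^{t\mathbf A_K}|\le Ce^{-\eta't}$. Let $X(t)=\sup_{s\le t}e^{\eta s}\no{u(s)}_V$. For $s\le t$ we have $\no{f(u(s))}\le CX(t)^{1+p}e^{-(1+p)\eta s}$. Duhamel's formula for the first $N$ equations in \eqref{modal} then gives
\[
|\bu(s)|+|b(s)|+\no{f(u(s))}\le Ce^{-\eta's}\big(\no{u_0}_V+X(t)^{1+p}\big),\qquad s\le t.
\]
Let $Q$ be the projection onto the modes $j>N$, and let $S_Q(t)=e^{\gamma t}S(t)Q$. Then $\no{S_Q(t)}_{V\to V}\le e^{-\omega_Nt}$. Together with \eqref{smooth}, this gives
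\[
\no{S_Q(t)}_{L^2\to V}+\no{S_Q(t)\delta_L}_V\le C(1+t^{-3/4})e^{-\omega_Nt}.
\]
Since $\omega_N\ge\eta$ and $\eta'>\eta$,
\[
\int_0^t\big(1+(t-s)^{-3/4}\big)e^{-\omega_N(t-s)}e^{-\eta's}\,ds\le Ce^{-\eta t}.
\]
Duhamel's formula for $Qu$ now yields $X(t)\le C\no{u_0}_V+CX(t)^{1+p}$. As $X$ is continuous and $X(0)=\no{u_0}_V$, we get $X(t)\le C_0\no{u_0}_V$ for small data.
\end{proof}

\subsection{Stabilization of arbitrary data (Proof of Theorem \ref{stab-t})}\label{glob-s}
Let $\rho\in(0,1]$, to be fixed in Step 1. Start with the law $b=K\bu$, and let $t_*\in[0,\infty]$ be the first time at which $|\bu|\ge\rho$. Before $t_*$ we have $|b|\le|K|$, so the solution exists up to $t_*$ and obeys \eqref{univ}.

\emph{Step 1: the threshold is reached early or never.}
Put $\theta=\omega_N/\lambda_{N+1}\in(0,\nu]$. Then $\nu\lambda_j-\gamma\ge\theta\lambda_j$ for $j>N$, so
\[
\nu\no u_V^2-\gamma\no u^2\ge\theta\no u_V^2-\gamma|\bu|^2.
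\]
Also $|\dd\,b\,u(L,t)|\le\frac\theta2\no u_V^2+C|\bu|^2$. Hence \eqref{energy} gives
\begin{equation}\label{detect}
\frac d{dt}\no u^2+\theta\lambda_1\no u^2\le C|\bu|^2,\qquad0<t<t_*.
\end{equation}
By \eqref{univ}, $u$ is bounded for $t\ge\frac12$, independently of $u_0$ and $\rho$. Since $|b|\le|K|\no u$, Lemma \ref{lin-l} gives
\begin{equation}\label{gainreg}
\no{u(t)}_V\le C\sup_{t-1/2\le s\le t}\no{u(s)},\qquad1\le t\le t_*.
\end{equation}
Integrating \eqref{detect} from time $\frac12$, we obtain
\[
\no{u(t)}_V\le C\big(e^{-\theta\lambda_1t/2}+\rho\big),\qquad1\le t\le t_*,
\]
with $C$ independent of $u_0$ and $\rho$. Fix $\rho$ and $T_1\ge1$ so that the right side is at most $r_0$ at $t=T_1$. If $t_*\ge T_1$, Lemma \ref{local-l} gives
\begin{equation}\label{late}
\no{u(t)}_V\le C_0r_0e^{-\eta(t-T_1)},\qquad T_1\le t\le t_*.
\end{equation}
When $t_*$ is finite, $\no{u(t_*)}_V\ge\sqrt{\lambda_1}\,\rho$. So there is $T_2\ge T_1$, independent of $u_0$, such that either $t_*\le T_2$ or $t_*=\infty$.

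\emph{Step 2: one reset suffices.}
Choose $\eps\in(0,r_0]$ with $C_0\eps<\sqrt{\lambda_1}\,\rho$, and take the reset of Proposition \ref{reset-p}. By Lemma \ref{local-l}, a solution that starts under the linear law with $\no u_V\le\eps$ never reaches the threshold. Hence the reset is run at most once. Concatenating the stages gives a unique global solution, with $|b|\le B$ for some $B$ independent of $u_0$.

For $t\ge T_2+T_0+2$, the linear law is in force and $\no{u(t)}_V\le Ce^{-\eta t}$. This follows from \eqref{late} if $t_*=\infty$, and from Lemma \ref{local-l} at the end of the reset otherwise. Using \eqref{univ} for the earlier times, we get $|b(t)|\le Ce^{-\eta t}$ and
\begin{equation}\label{unifdec}
\no{u(t)}_V\le Ce^{-\eta t},\qquad t\ge\tfrac12,\quad u_0\in V.
\end{equation}

\emph{Step 3: dependence on the initial datum.}
Since $|\bu|\le\no u$, inequality \eqref{detect} gives $\no{u(t)}\le e^{Ct}\no{u_0}$ for $t\le t_*$. In view of \eqref{gainreg}, there is $r_1\in(0,1]$ such that $\no{u_0}\le r_1$ implies $t_*>1$ and $\no{u(1)}_V\le C\no{u_0}\le\eps$. For these data the reset is never run, and Lemma \ref{local-l} gives \eqref{dec1} and \eqref{dec2}.

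If $\no{u_0}>r_1$, then \eqref{unifdec} gives both estimates for $t\ge1$. For $t\le1$, identity \eqref{energy} gives $\frac d{dt}\no u^2\le2\gamma\no u^2+CB^2$. So $\no{u(t)}\le C(\no{u_0}+B)\le C'\no{u_0}$, which completes \eqref{dec1}.

Finally, \eqref{dec3} follows from \eqref{dec2} for $t\ge1$. For $t\le1$, it follows from Lemma \ref{local-l} if $\no{u_0}_V\le\eps$, and from \eqref{univ} otherwise. \qed

\subsection{Optimality of the mode count (Proof of Theorem \ref{count-t})}
The switched feedback is an $N$-mode feedback, so sufficiency follows from Theorem \ref{stab-t} and \eqref{gain}.

For necessity, take $\sigma=2N+1$. Then $\cD_\sigma e_j=e_{j'}$ with $2j'-1=\sigma(2j-1)$, so $j'\ge N+1$. Consider the solution
\[
u^\eps(t)=\cD_\sigma\Phi_t^\sigma(\eps e_1),\qquad u^\eps(0)=\eps e_{N+1},
\]
from Lemma \ref{refl-l}. Its first $N$ modes vanish for all time. Its control vanishes too, because the extension $\tilde U$ is even about $\sigma L$. Thus $u^\eps$ is a closed-loop solution for every $N$-mode feedback.

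On a fixed time interval, Lemma \ref{lin-l} gives $\no{u^\eps}_V=O(\eps)$. A second application, with $A=\gamma$ and $F=-(\kappa+i\beta)f(u^\eps)$, gives
\[
u^\eps(t)=\eps e^{(\gamma-\dd\lambda_{N+1})t}e_{N+1}+O(\eps^{1+p})\quad\text{in }V.
\]
Divide \eqref{dec1} or \eqref{dec3} by $\eps$ and let $\eps\to0$. We obtain $e^{-\omega_Nt}\le Ce^{-\eta t}$ for all $t\ge0$, so $\eta\le\omega_N$. \qed

\appendix

\section{Unique continuation from the controlled endpoint}\label{uc-s}

Results of this type are known; see \cite{SS} for parabolic operators and \cite{RZ} for a Carleman estimate for the Ginzburg-Landau operator. In one dimension there is a short proof.

\begin{lemma}\label{uc-l}
Let $c\in\mathbb C$, $P=\partial_x^2-c\,\partial_t$, and let $I$ be an open interval. Suppose that $y\in H^1_{\rm loc}(I;L^2)\cap L^2_{\rm loc}(I;H^2(0,L))$ satisfies $|Py|\le C|y|$ and $y(L,t)=y_x(L,t)=0$ almost everywhere. Then $y=0$.
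\end{lemma}

\begin{proof}
Let $\varphi(x)=x+\frac12x^2$ and $\tau>0$. For $m\in H_0^1(0,L)$, $\zeta\in\mathbb C$ and $n=e^{\tau\varphi}m$, integration by parts gives
\[
\no{e^{\tau\varphi}(m'-\zeta m)}^2=\no{n'-i(\im\zeta)n}^2+\no{(\tau\varphi'+\re\zeta)n}^2+\tau\no n^2.
\]
The right side is at least $\tau\no n^2$, and at least $\tau^2\no n^2$ if $\re\zeta\ge0$. Factoring $\partial_x^2-\zeta^2=(\partial_x-\zeta)(\partial_x+\zeta)$, we get
\[
\tau^{3/2}\no{e^{\tau\varphi}m}\le\no{e^{\tau\varphi}(m''-\zeta^2m)},\qquad m\in H_0^2(0,L),\quad\zeta\in\mathbb C.
\]
Taking the Fourier transform in $t$ then yields
\begin{equation}\label{carl}
\tau^{3/2}\no{e^{\tau\varphi}Y}_{L^2_{x,t}}\le\no{e^{\tau\varphi}PY}_{L^2_{x,t}},\qquad Y\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;H_0^2).
\end{equation}

Fix $t_0\in I$ and $\eps>0$. Let $\Theta=\varphi(x)-k(t-t_0)^2$, with $k$ so large that $\{\Theta\ge0,\ 0\le x\le L\}$ is a compact subset of $[0,L]\times I$. Let $\chi$ be a smooth function of $\Theta$, equal to $0$ for $\Theta\le\eps/2$ and to $1$ for $\Theta\ge\eps$. Then \eqref{carl} applies to $Y=e^{-\tau k(t-t_0)^2}\chi y$. The commutator $[P,\chi]y$ lies in $L^2$ and is supported where $\Theta\le\eps$. Differentiating the exponential in $t$ costs a factor $O(\tau)$. Therefore
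\[
\big(\tau^{3/2}-C\tau-C\big)\no{e^{\tau\Theta}\chi y}_{L^2_{x,t}}\le Ce^{\tau\eps}.
\]
Letting $\tau\to\infty$ shows that $y=0$ where $\Theta>\eps$. As $t_0$ and $\eps$ vary, these open sets cover $(0,L)\times I$.
\end{proof}

\section{Local null controllability}\label{loc-s}

Local null controllability of the CGL equation is due to Rosier and Zhang \cite{RZ}. We prove it here for our boundary conditions and with bounded controls. The proof combines the flatness method of \cite{MRR} with an iteration in time in the spirit of \cite{LTT}.

\begin{lemma}\label{loc-l}
There is $\eps_0>0$ such that, if $\no{u_0}_V\le\eps_0$, some control with $\no b_{L^\infty(0,1)}\le1$ gives $u(1)=0$.
\end{lemma}

\begin{proof}
Let $0<\tau\le1$. We first steer the linear equation $y_t=\dd y_{xx}+\gamma y$ from $y_0\in V$ to zero in time $\tau$, with
\begin{equation}\label{cost}
\no h_{L^\infty}\le e^{C/\tau^2}\no{y_0}_V.
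\end{equation}
After multiplying by $e^{-\gamma t}$, we may assume $\gamma=0$. Let $\xi(t)=\partial_x(S(t)y_0)(0)$. Since $\lambda^ke^{-\nu\lambda t/2}\le k!\,(2/(\nu t))^k$, we have $|\xi^{(k)}(t)|\le(C/\tau)^{k+1}k!\no{y_0}_V$ for $t\ge\tau/4$. Take a Gevrey cutoff $\chi$ with $|\chi^{(k)}|\le C^{k+1}k!^{3/2}$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Then $Y(t)=\chi(t/\tau)\xi(t)$ satisfies
\[
|Y^{(k)}(t)|\le(C/\tau)^{k+1}k!^{3/2}\no{y_0}_V,\qquad t\ge\tau/4.
\]
Hence
\[
y(x,t)=\sum_{k\ge0}\dd^{-k}Y^{(k)}(t)\frac{x^{2k+1}}{(2k+1)!}
\]
is a smooth solution for $t\ge\tau/4$, which vanishes at $x=0$ and for $t\ge3\tau/4$. Expanding each $e_j$ in its Taylor series shows that $y=S(t)y_0$ on $[\tau/4,\tau/2]$. Extend $y$ by $S(t)y_0$ to earlier times. The control $h=y_x(L,\cdot)$ is bounded by $\sum_k(C/\tau)^{k+1}k!^{-1/2}\no{y_0}_V$, which gives \eqref{cost}.

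Now divide $[0,1)$ into consecutive intervals of lengths $\tau_n=6\pi^{-2}(n+1)^{-2}$, $n\ge0$. On the $n$th interval, apply to \eqref{cgl} the linear control computed from the state at its left endpoint. Let $a_n$ be the $V$ norm of that state, and let $\Lambda_n=e^{C_2(n+1)^4}$ with $C_2$ large. If $\Lambda_na_n\le1$, then $|b|\le1$ on the interval, and \eqref{univ} and Lemma \ref{lin-l} give $\no u_V\le Ce^{C/\tau_n^2}a_n$ there. Apply Lemma \ref{lin-l} to $u-y$, with $A=\gamma$ and $F=-(\kappa+i\beta)f(u)$. It gives
\[
a_{n+1}\le(\Lambda_na_n)^{1+p}.
\]
Set $\ell_n=\sum_{k\ge n}(1+p)^{n-k}\log\Lambda_k<\infty$. Then $\Lambda_n\le e^{\ell_n}$ and $\ell_{n+1}=(1+p)(\ell_n-\log\Lambda_n)$. The last inequality becomes
\[
e^{\ell_{n+1}}a_{n+1}\le\big(e^{\ell_n}a_n\big)^{1+p}.
\]
If $a_0\le\eps_0:=e^{-\ell_0-1}$, induction gives $\Lambda_na_n\le e^{\ell_n}a_n\le e^{-(1+p)^n}$ for all $n$. So $|b|\le1$ on $(0,1)$ and $a_n\to0$. By continuity, $u(1)=0$.
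\end{proof}

\end{document}
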